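\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathrm{Ch}_X}
\newcommand{\Hu}{\mathrm{Hu}_X}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
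\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weight polytopes and matroids of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano described the weight polytope of the Hurwitz form of a smooth complex toric variety by regular triangulations.
We determine this polytope, and the weight polytopes of all coisotropic forms, for every projective toric variety in every characteristic.
In characteristic $p$, each simplex of volume divisible by $p$ adds a correction to the Hurwitz vector, given by a minimal basis of a matroid.
In characteristic zero, we write all these polytopes as Minkowski sums of the Newton polytopes of the face discriminants, and we decide when their normal fan is the secondary fan.
For the Hurwitz polytope this is always the case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge 0$, and let $X\subset\PP^N$ be an irreducible variety of dimension $n<N$ over $\Bbbk$.
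Write $E$ for the space of linear forms $y=\sum y_ix_i$.
The \textit{conormal variety} $\Lambda_X\subset \PP^N\times\PP(E)$ is the closure of the set of pairs $(x,y)$ such that $x$ is a smooth point of $X$ and $y$ vanishes on the embedded tangent space at $x$.
For $0\le j<N$, let $\GG_j$ be the Grassmannian of $(j+1)$-dimensional subspaces $S\subset E$, that is, of linear subspaces of codimension $j+1$ in $\PP^N$.
The variety
$$
 I_j(X):=\{(x,y,S)\in\Lambda_X\times\GG_j \mid y\in S,\ S \text{ vanishes at } x\}
$$
is irreducible of dimension $\dim\GG_j-1$.
Its push-forward to $\GG_j$ is an effective divisor, possibly zero, whose equation $R_j(X)$ we call the $j$-th \textit{coisotropic form}.
Thus $R_n(X)$ is the Chow form $\Ch$, $R_{n-1}(X)$ is the Hurwitz form $\Hu$ of \cite{sturmfels}, and $R_0(X)$ is the discriminant.

\begin{remark}\label{rem:power}
A nonconstant $R_j(X)$ is the $q$-th power of an irreducible form, where $q$ is the degree of $I_j(X)$ over its image.
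If $p=0$, then $q=1$ by the Cayley trick and biduality for $X\times\PP^j$, and we get the usual forms of \cite{gkz,kohn}.
If $p>0$, we keep the multiplicity, as one does when reducing $b^2-4ac$ modulo $2$.
Dropping it divides the weight polytope by $q$.
We compute $q$ for the Hurwitz form of a smooth polarized toric variety (Corollary \ref{cor:tame}), but not in general.
\end{remark}

Let $\e_0,\dots,\e_N$ be the standard basis of $\RR^{N+1}$.
Under the diagonal torus, the Pl\"ucker coordinate $[\sigma]$ has weight $\e_\sigma:=\sum_{i\in\sigma}\e_i$.
The \textit{weight polytope} $\W(R)$ of a form $R$ is the convex hull of the weights of its nonzero homogeneous components.

From now on, $X$ is toric.
Let $A=\{\omega_0,\dots,\omega_N\}\subset\ZZ^n$ be any set that affinely generates $\ZZ^n$, where $1\le n<N$.
Let $Q$ be its convex hull, and let $X$ be the closure of the image of
$$
 (\Bbbk^\times)^n\to\PP^N,\qquad z\mapsto[z^{\omega_0}:\dots:z^{\omega_N}].
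$$
We assume neither smoothness nor normality, and we put $\W_j:=\W(R_j(X))$.
Points of $A$ are identified with their indices.
Faces of $Q$ are nonempty and include $Q$ itself.

A vector $\lambda\in\RR^{N+1}$ defines a regular subdivision $T_\lambda$ of $(Q,A)$, by projecting the lower faces of the convex hull of the points $(\omega_i,\lambda_i)$.
It is a triangulation if $\lambda$ is \textit{generic}, which always means outside a suitable finite union of linear hyperplanes.
For a triangulation $T$ and a face $F$, let $T(F)$ be the set of simplices of $T$ that lie in $F$ and have dimension $\dim F$.
Let $\Vol_F$ be the normalized volume for the lattice affinely generated by $A\cap F$.
The \textit{GKZ vector} of $T$ on $F$ is
$$
 \eta_{T,F}:=\sum_{\tau\in T(F)}\Vol_F(\tau)\,\e_\tau .
$$
By \cite{ksz,gkz}, $\W(\Ch)$ is the \textit{secondary polytope}, whose vertices $\eta_{T,Q}$ correspond bijectively to the regular triangulations.
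Its normal fan is the \textit{secondary fan}.
Our starting point is the following counterpart for the Hurwitz form.

\begin{theorem}[Sano \cite{sano}]\label{thm:sano}
Let $\Bbbk=\CC$, let $Q$ be a Delzant polytope, and let $A=Q\cap\ZZ^n$.
Then $\W(\Hu)$ is the convex hull of the Hurwitz vectors
$$
 \xi_T:=n\,\eta_{T,Q}-\sum_{\dim F=n-1}\eta_{T,F}
$$
of the regular triangulations $T$.
\end{theorem}

To remove the hypotheses, we use the matroid of $A$ over $\Bbbk$.
Put $a_i:=(1,\omega_i)\in\ZZ^{n+1}$.
We call $B\subset A$ \textit{$\Bbbk$-independent} if the images of the $a_i$, $i\in B$, are linearly independent in $\Bbbk^{n+1}$, and a \textit{$\Bbbk$-basis} if moreover $|B|=n+1$.
So the $\Bbbk$-bases are the $n$-simplices whose normalized volume is nonzero in $\Bbbk$.

For a facet $F$, let $h_F\ge0$ be the lattice distance from $F$.
Let $i_F$ be the index of the lattice affinely generated by $A\cap F$ in the lattice of all integral points of the affine span of $F$.
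Put
$$
 d_F:=i_F\cdot\min_{B}\sum_{i\in B}h_F(\omega_i),
$$
where $B$ runs through the $\Bbbk$-bases.
For an $n$-simplex $\tau$ with barycentric coordinates $\beta_l$, $l\in\tau$, and for $i\in A$, put
$$
 \gamma_{\tau,i}:=\Vol_Q(\tau)\Big(\e_i-\sum_{l\in\tau}\beta_l(\omega_i)\,\e_l\Big)\in\ZZ^{N+1}.
$$

\begin{definition}\label{def:vector}
Let $\lambda$ be generic and $T=T_\lambda$.
For each $\tau\in T(Q)$, choose a $\Bbbk$-basis $B_\tau$ that minimizes $\sum_{i\in B_\tau}\langle\gamma_{\tau,i},\lambda\rangle$.
The \textit{Hurwitz vector of $\lambda$ over $\Bbbk$} is
$$
 \xi_\lambda:=n\,\eta_{T,Q}-\sum_{\dim F=n-1}d_F\,\eta_{T,F}
 +\sum_{\tau\in T(Q)}\ \sum_{i\in B_\tau}\gamma_{\tau,i}.
$$
\end{definition}

By genericity, $\xi_\lambda$ does not depend on the choice of the minimizers.
The number $\langle\gamma_{\tau,i},\lambda\rangle$ is zero for $i\in\tau$ and positive otherwise.
Hence $\tau$ contributes to the last sum only if its volume vanishes in $\Bbbk$.
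Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every $A$ and every $\Bbbk$, the Hurwitz polytope $\W(\Hu)$ is the convex hull of the vectors $\xi_\lambda$.
More precisely, for generic $\lambda$, the vector $\xi_\lambda$ is the vertex at which $\langle\cdot,\lambda\rangle$ is minimal.
\end{theorem}

\begin{corollary}\label{cor:tame}
Let $p>0$.
\begin{enumerate}
\item The Hurwitz polytope over $\Bbbk$ equals the one over $\CC$ if and only if $p$ divides the normalized volume of no $n$-simplex with vertices in $A$.
In that case every $\W_j$ is the same as over $\CC$.
\item Let $Q$ be Delzant and $A=Q\cap\ZZ^n$.
For a regular triangulation $T$, the vector $\xi_T$ lies in $\W(\Hu)$ if and only if $p$ divides the volume of no simplex in $T(Q)$.
The form $\Hu$ is irreducible if $p\neq2$, and is the square of an irreducible form if $p=2$.
\end{enumerate}
\end{corollary}

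For example, let $A=\{0,1,2,3\}$ and $p=3$.
The vector $\xi_T=(2,0,0,2)$ of the undivided segment is replaced by $(0,3,0,1)$ or $(1,0,3,0)$, in accordance with $\Hu=y_1^2y_2^2-y_1^3y_3-y_0y_2^3$.
New vertices can also appear.
For the Veronese surface and $p=2$, the undivided triangle gives a vertex with entry $4$ at $(1,0)$ and $(0,1)$, entry $2$ at $(2,0)$ and $(0,2)$, and entry $0$ elsewhere.
This is the midpoint of two vertices of the complex Hurwitz polytope.

Theorem \ref{thm:main} comes from a formula for all the coisotropic forms.
Let $\pi:\RR^{N+1}\to\RR^n$ be the linear map with $\pi(\e_i)=\omega_i$.
The \textit{fiber polytope} $\Sigma(P)$ of a polytope $P\subset\RR^{N+1}$ \cite{bs} is given by
\begin{equation}\label{eq:fiber}
 \min_{v\in\Sigma(P)}\langle v,\lambda\rangle
 =(n+1)!\int_{\pi(P)}\ \min_{v\in P\cap\pi^{-1}(x)}\langle v,\lambda\rangle\,dx .
\end{equation}
The \textit{mixed fiber polytope} \cite{mcmullen} is the symmetric Minkowski multilinear function of $n+1$ polytopes with $\Sigma(P,\dots,P)=\Sigma(P)$.
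For $0\le s\le n$, consider the matroid polytope
$$
 P_s:=\conv\{\e_B\mid B\text{ is $\Bbbk$-independent},\ |B|=s+1\}.
$$
For $s\ge1$, let $D_s$ be the formal difference $P_s-P_{s-1}$.

\begin{theorem}\label{thm:all}
For every $A$, every $\Bbbk$ and $0\le j\le n$,
$$
 \W_j=\sum_{1\le s_1<\dots<s_{n-j}\le n}
 \Sigma(\underbrace{P_0,\dots,P_0}_{j+1},D_{s_1},\dots,D_{s_{n-j}}).
$$
Here the right side is expanded by multilinearity, and the equality is one of support functions.
In particular,
$$
 \W(\Hu)+\W(\Ch)=\Sigma(P_0,\dots,P_0,P_n).
$$
\end{theorem}

Theorem \ref{thm:sano} does not say whether different triangulations give different vertices, or what the other faces are.
We answer this over $\CC$ for all $A$.
For a face $G$, let $X_G\subset\PP^N$ be the closure of the corresponding orbit, and let $\cN_G:=\W(R_0(X_G))$ be the Newton polytope of its discriminant.
Let $\mu(F,G)$ be the multiplicity of $X_F$ along $X_G$, with $\mu(F,G)=0$ for $G\not\subset F$.
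Its combinatorial value is recalled in \eqref{eq:mult}.
The matrix $\mu$ is unitriangular.
Let $\epsilon$ be its inverse, and put
$$
 c_j(G):=\sum_F\epsilon(Q,F)\binom{\dim F}{j}\mu(F,G).
$$

\begin{theorem}\label{thm:faces}
Let $\Bbbk=\CC$ and $0\le j\le n$.
\begin{enumerate}
\item We have $c_j(G)\ge\binom{\dim G}{n-j}\mu(Q,G)\ge0$, and $\W_j$ is the Minkowski sum
$$
 \W_j=\sum_G c_j(G)\,\cN_G .
$$
If $X$ is smooth, then $c_j(G)=\binom{\dim G}{n-j}$.
\item For $j\ge1$, the polytope $(n-j+1)\W_{j-1}$ is a Minkowski summand of $j\W_j$.
\item The normal fan of $\W_j$ is the secondary fan if and only if $c_j(G)>0$ whenever $G$ is the smallest face containing some circuit of $A$.
For smooth $X$, this means that $A\cap G$ is affinely independent for every face $G$ of dimension less than $n-j$.
\end{enumerate}
\end{theorem}

Here a \textit{circuit} is a minimal subset that is affinely dependent over $\RR$.

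\begin{corollary}\label{cor:normal}
Let $\Bbbk=\CC$.
For every $A$, the polytope $\W(\Ch)$ is a Minkowski summand of $\W(\Hu)$, and $\W(\Hu)$ is a Minkowski summand of $n\W(\Ch)$.
Hence the two polytopes have the same normal fan.
The faces of the Hurwitz polytope correspond bijectively to the regular subdivisions of $(Q,A)$, and its vertices to the regular triangulations.
\end{corollary}

The vectors $\xi_T$ were introduced by Ogusu and Sano \cite{os}, who proved one inclusion of Theorem \ref{thm:sano} for surfaces.
Examples are computed there and in \cite{sturmfels}.
Sano's proof compares two slope formulas for the $K$-energy \cite{paul,bhj}, and so requires a complex manifold.
Over $\CC$, the \emph{signed} formula \eqref{eq:signed} for the vertices of $\W_j$ is not new: up to translation it is a special case of a theorem of Esterov \cite{esterov}, which builds on \cite{gkz}.
This covers Theorem \ref{thm:main} for $p=0$, up to translation.
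The coefficients $\epsilon$ in that formula are signed Euler obstructions \cite{mt}.
The case $j=n$ of Theorem \ref{thm:faces}(1) reflects the prime factorization of the principal $A$-determinant \cite[Chapter 10]{gkz}.
What we add over $\CC$ is the positivity for all $j$ and its consequences for the faces.
Tropical discriminants are treated in \cite{dfs} for $p=0$, and by Tabera \cite{tabera} for $p>0$, who studies in particular the Newton polytope for univariate polynomials of degree $p$.
We know of no earlier general formula for the Hurwitz polytope in positive characteristic.

Our proofs use several existing ideas.
Proposition \ref{prop:slope} is a version for families of the description of polar classes by jets on the Nash blow-up \cite{piene}, and jet bundles are also central in \cite{paul}.
The link between toric Nash blow-ups and bases of $A$ is found in \cite{gt}, and in \cite{djn} for $p>0$.
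Greedy bases give the torus weights of the tautological bundles of \cite{best}.
The cycles $Z_F$ of Subsection \ref{subsec:conormal} go back to the work of Gelfand, Kapranov and Zelevinsky on principal determinants.
Limits of conormal varieties and coisotropic forms of general complex varieties are studied by Borovik and Briand \cite{bb}.

The paper is arranged as follows.
Section \ref{sec:slope} expresses the support function of $\W_j$ as a Chern number of a toric test configuration, in any characteristic.
In Section \ref{sec:proof} we first deduce Theorems \ref{thm:all} and \ref{thm:main} and Corollary \ref{cor:tame}.
We then degenerate the conormal varieties and prove Theorem \ref{thm:faces} and Corollary \ref{cor:normal}.

\section{A slope formula for coisotropic forms}\label{sec:slope}

Put
$$
 w_j(\lambda):=\min\{\langle v,\lambda\rangle\mid v\in\W_j\}.
$$
In this section we fix $\lambda\in\ZZ^{N+1}$ with all $\lambda_i<0$.
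Chow rings have rational coefficients.

\subsection{The test configuration}
For a polytope $P\subset\RR_{\ge0}^{N+1}$, let
$$
 \bar P:=\{(\pi(v),r)\mid v\in P,\ \langle v,\lambda\rangle\le r\le0\}\subset\RR^n\times\RR .
$$
The assignment $P\mapsto\bar P$ preserves Minkowski sums and dilations.
For $(u,h)$ in the dual space $\RR^n\times\RR$, put
$$
 \phi_i(u,h):=\langle u,\omega_i\rangle+\lambda_i\max(h,0).
$$
The minimum of $(u,h)$ on the lattice polytope $\bar P_s$ is
\begin{equation}\label{eq:psi}
 \psi_s(u,h)=\min_B\sum_{i\in B}\phi_i(u,h),
\end{equation}
where $B$ runs through the $\Bbbk$-independent sets with $s+1$ elements.

Choose a smooth projective fan in $\RR^n\times\RR$ such that neither $h$ nor any difference $\phi_i-\phi_l$ changes sign on any cone.
Let $\cX$ be its toric variety, with torus coordinates $(z,t)$.
Then $t$ defines a flat morphism $\cX\to\PP^1$.
On $\PP^1$, consider the globally generated bundle of linear forms
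$$
 \cE:=\bigoplus_{i=0}^N\cO_{\PP^1}(-\lambda_i[0])\,x_i\subset E\otimes\Bbbk(t).
$$
It has the frame $(t^{\lambda_i}x_i)$ for $t\neq\infty$, and the frame $(x_i)$ for $t\ne0$.
We use the same letter for its pull-backs.

\subsection{The jet bundle}
On $\cX$, define sheaves $\cJ\subset\Bbbk(\cX)^{n+1}$ and $\cL\subset\Bbbk(\cX)$ as the images of $\cE$ under
$$
 x_i\mapsto z^{\omega_i}a_i\qquad\text{and}\qquad x_i\mapsto z^{\omega_i}.
$$
The first coordinate gives a surjection $\cJ\to\cL$.
Let $\cF$ be its kernel.
The map $\cE\to\cJ$ sends a linear form $y$ to $(f,z_1\partial_1f,\dots,z_n\partial_nf)$, where $f=\sum y_iz^{\omega_i}$.
At a point $(z,t)$ of the open torus, its kernel therefore consists of the linear forms that vanish on the tangent space of $X$ at $z$.

Each $\psi_s$ is linear on the cones of the fan, so $\bar P_s$ defines a globally generated line bundle $\cL_s$ on $\cX$.

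\begin{lemma}\label{lem:chern}
The sheaves $\cJ$ and $\cF$ are locally free of ranks $n+1$ and $n$.
Moreover $\cL=\cL_0$, and
$$
 c(\cF)=\prod_{s=1}^n\big(1+c_1(\cL_s)-c_1(\cL_{s-1})\big).
$$
\end{lemma}

\begin{proof}
Consider the affine chart of a maximal cone.
Let $\chi_i$ be the monomial $z^{\omega_i}t^{\lambda_i}$ if $h\ge0$ on the cone, and $z^{\omega_i}$ otherwise.
Its exponent is the linear function $\phi_i$ on the cone.
So we can order $A$ in such a way that $\chi_l/\chi_i$ is regular on the chart whenever $i$ precedes $l$.

Let $b_0,\dots,b_n$ be the greedy $\Bbbk$-basis for this order: $b_s$ is the first index whose vector is not in the $\Bbbk$-span of $a_{b_0},\dots,a_{b_{s-1}}$.
It has $n+1$ elements because the $a_i$ generate $\ZZ^{n+1}$, and $b_0$ is the first index of all.
Every $a_i$ is a $\Bbbk$-linear combination of those $a_{b_s}$ for which $b_s$ is not later than $i$.
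Hence $\cJ$, which is generated by the $\chi_ia_i$, has the basis $\chi_{b_s}a_{b_s}$, $0\le s\le n$.
It follows that $\cL$ has the basis $\chi_{b_0}$, and that $\cF$ has the basis
$$
 \chi_{b_s}(a_{b_s}-a_{b_0}),\qquad 1\le s\le n .
$$

If $i_0,\dots,i_s$ is a $\Bbbk$-independent set listed in order, then $i_r$ is not earlier than $b_r$ for any $r$.
By \eqref{eq:psi}, the line bundle $\cL_s$ is generated on the chart by $\chi_{b_0}\cdots\chi_{b_s}$.
Thus $\cL=\cL_0$, and the equivariant bundles $\cF$ and $\bigoplus_{s=1}^n\cL_s\otimes\cL_{s-1}^{-1}$ have the same weights at every fixed point.
The equivariant Chow ring of a smooth projective variety with a torus action injects into that of the fixed locus \cite[\S3.2]{brion}.
So the two bundles have the same Chern classes.
\end{proof}

\subsection{The slope formula}
The next proposition takes the place of the slope formulas for energy functionals used in \cite{sano}.

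\begin{proposition}\label{prop:slope}
For $0\le j\le n$,
$$
 -w_j(\lambda)=\int_{\cX}c_1(\cL)^{j+1}\,c_{n-j}(\cF).
$$
\end{proposition}

\begin{proof}
Let $\mathcal G\to\PP^1$ be the Grassmann bundle of $(j+1)$-dimensional subspaces of $\cE$, with tautological subbundle $\cS$.
Over $t\ne0$ it is the product $\GG_j\times(\PP^1\setminus0)$.
Let $\mathcal D\subset\mathcal G$ be the closure, with its multiplicity, of the divisor of $R_j=R_j(X)$ in this product.

Take $j+1$ general sections of $\cE$.
They are independent at every point of $\PP^1$, since dependence has codimension $N+1-j\ge2$.
They therefore define a section $\Gamma\subset\mathcal G$ along which $\cS$ is trivial.
We compute $\mathcal D\cdot\Gamma$ in two ways.

Regard $R_j$ as a polynomial in a $(j+1)\times(N+1)$ matrix whose rows span $S$.
Its weights are its multidegrees in the columns.
Let $\mathrm{in}_\lambda R_j$ be the sum of the components whose weights $v$ satisfy $\langle v,\lambda\rangle=w_j(\lambda)$.
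In the frame near $t=0$, the divisor $\mathcal D$ has the equation
$$
 t^{-w_j(\lambda)}R_j\big(Y\,\mathrm{diag}(t^{\lambda_i})\big),
$$
which restricts to $\mathrm{in}_\lambda R_j(Y)$ at $t=0$.
In the other frame, the chosen sections form a matrix $Y(t)$ whose $i$-th column consists of general polynomials of degree $-\lambda_i$ in $t^{-1}$.
The matrix of their leading coefficients is general, so $\mathrm{in}_\lambda R_j$ does not vanish on it.
Hence $\Gamma$ misses $\mathcal D$ over $t=0$, and $R_j(Y(t))$ is a polynomial of degree exactly $-w_j(\lambda)$ in $t^{-1}$.
Thus $\mathcal D\cdot\Gamma=-w_j(\lambda)$.

Now let $\PP(\cS)\to\mathcal G$ be the bundle of lines $\cO(-1)\subset\cS$, and consider the smooth projective variety $\mathcal M:=\cX\times_{\PP^1}\PP(\cS)$.
The zero scheme of $\cS\to\cL$ in $\mathcal M$ is a flag bundle of $\ker(\cE\to\cL)$ over $\cX$, and has codimension $j+1$.
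On it, the map $\cO(-1)\to\cJ$ takes values in $\cF$.
Let $\mathcal Z$ be the zero scheme of this map.
It is a Grassmann bundle over $\PP(\ker(\cE\to\cJ))$, so it is smooth and irreducible, of further codimension $n$.
Consequently
$$
 [\mathcal Z]=c_{j+1}(\cS^\vee\otimes\cL)\,c_n(\cO(1)\otimes\cF)\cap[\mathcal M].
$$
Over the open torus of $\cX$, the variety $\mathcal Z$ is a dense open subset of $I_j(X)\times\Bbbk^\times$.
So its push-forward to $\mathcal G$ is $\mathcal D$.

The map $\mathcal M\to\mathcal G$ is flat and proper, and the preimage of $\Gamma$ is $\cX\times\PP^j$.
The projection formula gives
$$
 \mathcal D\cdot\Gamma
 =\int_{\cX\times\PP^j}c_1(\cL)^{j+1}c_n(\cO(1)\otimes\cF)
 =\int_\cX c_1(\cL)^{j+1}c_{n-j}(\cF).
$$
Comparing the two values proves the proposition.
\end{proof}

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $\MV$ be the mixed volume in $\RR^{n+1}$, normalized so that $\MV(K,\dots,K)$ is $(n+1)!$ times the Euclidean volume of $K$.
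Let $\lambda$ be integral with negative entries.
For $P\subset\RR^{N+1}_{\ge0}$, the right side of \eqref{eq:fiber} equals $-\MV(\bar P,\dots,\bar P)$.
Polarizing, we get
\begin{align*}
 -\min\{\langle v,\lambda\rangle\mid v\in\Sigma(P_{s_0},\dots,P_{s_n})\}
 &=\MV(\bar P_{s_0},\dots,\bar P_{s_n})\\
 &=\int_\cX c_1(\cL_{s_0})\cdots c_1(\cL_{s_n}).
\end{align*}
The second equality is the formula for intersection numbers of globally generated toric line bundles \cite[\S5.4]{fultontoric}.
By Lemma \ref{lem:chern} and Proposition \ref{prop:slope}, the support functions of the two sides of Theorem \ref{thm:all} agree at $\lambda$.

By homogeneity and continuity, they agree at every real $\lambda$ with negative entries, including $(-1,\dots,-1)$.
The sum of the coordinates is constant on $\W_j$ and on each $P_s$, hence on each of the mixed fiber polytopes.
So adding a multiple of $(1,\dots,1)$ to $\lambda$ changes both sides by the same amount, and they agree everywhere.

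The last assertion follows from the cases $j=n$ and $j=n-1$, because $D_1+\dots+D_n=P_n-P_0$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\lambda$ be generic and integral with negative entries, and let $T=T_\lambda$.
The polytope $\bar P_0$ is the region between $Q\times\{0\}$ and the graph of the $T$-piecewise linear function $g$ that has the value $\lambda_i$ at each vertex $\omega_i$ of $T$.
Write $\Vol_\ZZ$ for the normalized volume of a lattice polytope with respect to all the integral points of its affine span.
The mean of an affine function on a simplex is the mean of its values at the vertices, so
$$
 \Vol_\ZZ(\bar P_0)=-\langle\eta_{T,Q},\lambda\rangle .
$$

Let $\nu$ run through the primitive inner normals of the facets $\bar P_0^{\,\nu}$ of $\bar P_0$.
The facet formula for mixed volumes reads
$$
 \MV(\bar P_0,\dots,\bar P_0,\bar P_s)=-\sum_\nu\psi_s(\nu)\,\Vol_\ZZ(\bar P_0^{\,\nu}).
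$$
Put
$$
 \delta:=\psi_n-(n+1)\psi_0=\min_B\sum_{i\in B}(\phi_i-\psi_0),
$$
where $B$ runs through the $\Bbbk$-bases.
Since $\psi_n-\psi_0=n\psi_0+\delta$, the case $j=n-1$ of the preceding proof gives
\begin{equation}\label{eq:facets}
 w_{n-1}(\lambda)=n\langle\eta_{T,Q},\lambda\rangle+\sum_\nu\delta(\nu)\,\Vol_\ZZ(\bar P_0^{\,\nu}).
\end{equation}
There are three kinds of facets.

The top facet has $\nu=(0,-1)$, and $\delta(\nu)=0$.

The vertical facet over a facet $F$ of $Q$ has $\nu=(u_F,0)$, where $u_F$ is the primitive inner normal of $F$.
Here $\phi_i(\nu)-\psi_0(\nu)=h_F(\omega_i)$, and the volume of the facet is $-i_F\langle\eta_{T,F},\lambda\rangle$.
Its contribution to \eqref{eq:facets} is $-d_F\langle\eta_{T,F},\lambda\rangle$.

Finally, let $\tau\in T(Q)$, and let $g_\tau$ be the affine function that agrees with $g$ on $\tau$.
If its linear part is $-u$, the lower facet over $\tau$ has $\nu=m(u,1)$ for a positive integer $m$.
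Since $\nu$ is primitive, the lattice $\nu^\perp\cap\ZZ^{n+1}$ projects to a sublattice of index $m$ in $\ZZ^n$.
So the volume of the facet is $\Vol_Q(\tau)/m$.
Moreover
$$
 \phi_i(\nu)-\psi_0(\nu)=m\big(\lambda_i-g_\tau(\omega_i)\big)
 =\frac{m\,\langle\gamma_{\tau,i},\lambda\rangle}{\Vol_Q(\tau)} .
$$
The contribution of this facet is therefore $\sum_{i\in B_\tau}\langle\gamma_{\tau,i},\lambda\rangle$.

Adding up, we obtain $w_{n-1}(\lambda)=\langle\xi_\lambda,\lambda\rangle$.
The vector $\xi_\lambda$ is constant on each chamber of a finite arrangement of linear hyperplanes containing $(1,\dots,1)$.
Every chamber meets the open negative orthant.
By homogeneity and continuity, $w_{n-1}$ is linear with gradient $\xi_\lambda$ on this intersection.
The same holds on the whole chamber, since the sum of the coordinates is constant on $\W(\Hu)$.
This says that $\xi_\lambda$ is the vertex minimizing $\langle\cdot,\lambda\rangle$.
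Every vertex arises in this way, since its normal cone has nonempty interior.
\qed

\subsection{Proof of Corollary \ref{cor:tame}}
(1) If $p$ divides the volume of no $n$-simplex, the $\Bbbk$-bases are the $\CC$-bases.
Then the polytopes $P_s$ are the same over both fields, and so are the $\W_j$ by Theorem \ref{thm:all}.

Conversely, suppose that the two Hurwitz polytopes agree.
Every $\Bbbk$-basis is a $\CC$-basis, so $d_F$ is at least as large over $\Bbbk$ as over $\CC$.
The coordinates of $\gamma_{\tau,i}$ add up to zero, and those of $\eta_{T,F}$ to a positive number.
Comparing the sums of the coordinates of $\xi_\lambda$, we see that each $d_F$ is the same over both fields.
Any $n$-simplex $\tau$ with vertices in $A$ belongs to $T_\lambda$ for some generic $\lambda$: perturb a vector that vanishes on $\tau$ and is positive elsewhere.
If $p$ divided its volume, then $B_\tau\ne\tau$, and $\langle\xi_\lambda,\lambda\rangle$ would be strictly larger over $\Bbbk$ than over $\CC$.
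This is a contradiction.

(2) A vertex of a facet $F$, together with the nearest lattice points on the $n$ edges of $Q$ through it, forms a unimodular simplex.
This shows that $d_F=1$.
Take a generic $\lambda$ with $T_\lambda=T$.
If every $\tau\in T(Q)$ is a $\Bbbk$-basis, then $\xi_\lambda=\xi_T$.
Otherwise $\langle\xi_\lambda,\lambda\rangle>\langle\xi_T,\lambda\rangle$, so $\xi_T\notin\W(\Hu)$.

It remains to compute the degree $q$ of Remark \ref{rem:power}.
First, $A$ has a relation $\omega_a+\omega_b=\omega_c+\omega_d$ in which $\omega_c-\omega_a$ and $\omega_d-\omega_a$ are primitive.
Indeed, if some edge has lattice length at least two, take three consecutive points on it, with $c=d$.
Otherwise $Q$ is not a simplex, because $N>n$.
Being simple, it then has a two-dimensional face that is not a triangle, and such a Delzant polygon contains a unimodular parallelogram at each vertex.

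Up to the torus action, a general tangent line of $X$ is given by $x_i=\alpha+\beta\langle u,\omega_i\rangle$, with $u\in\Bbbk^n$ general and $[\alpha:\beta]\in\PP^1$.
The quadric $x_ax_b-x_cx_d$ vanishes on $X$ and restricts on this line to
$$
 -\beta^2\langle u,\omega_c-\omega_a\rangle\langle u,\omega_d-\omega_a\rangle ,
$$
which is a nonzero multiple of $\beta^2$.
So the line meets $X$ only at the point of tangency, with length two.

A general point of $I_{n-1}(X)$ comes from a general linear curve section $C$ of $X$, a general point $x\in C$, and a general hyperplane $H$ containing the tangent line $T_xC$.
The curve $C$ is smooth and irreducible.
By the above, $T_xC\cap C=2x$, so $H$ has contact of order exactly two with $C$ at $x$.

We claim that $H$ is tangent to $C$ nowhere else.
This is clear if $C$ is a plane curve.
Otherwise only finitely many tangent lines of $C$ meet $T_xC$.
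For if not, any two tangent lines would meet, so they would all pass through one point.
The only smooth curves with that property are lines and conics \cite[Theorem IV.3.9]{hartshorne}.
Containing one of these finitely many other tangent lines imposes one condition on $H$, and containing any of the remaining ones imposes two.
The claim follows by counting dimensions.

So a general fiber of $I_{n-1}(X)$ over its image is supported at one point.
Take as local coordinates on $X$ a parameter $r$ on $C$ and the $n-1$ equations of $C$.
The local ring of the fiber is then $\Bbbk[[r]]/(f,f')$, where $f$ is the equation of $H$ on $C$.
Since $f$ has order two, the length is $1$ for $p\neq2$ and $2$ for $p=2$.
This length is $q$.
\qed

\subsection{Limits of conormal varieties}\label{subsec:conormal}
From here on, $\Bbbk=\CC$.
A circuit supports a relation $\sum\gamma_ia_i=0$, which is unique up to scale.
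For generic $\lambda$, we have $\langle\gamma,\lambda\rangle\neq0$ for all such $\gamma$, and the triangulation that $\lambda$ defines on a subset of $A$ depends only on the signs of these numbers for the circuits in that subset.

Let $\lambda$ be generic and integral, and let $T=T_\lambda$.
We write $\lim$ for the limit of a cycle as $t\to0$ under
$$
 (x_i,y_i)\mapsto(t^{\lambda_i}x_i,\,t^{-\lambda_i}y_i).
$$
For a nonempty $\sigma\subsetneq A$, let $\PP^\sigma$ be the coordinate subspace with coordinates $x_i$, $i\in\sigma$.
Let $\Lambda_\sigma$ and $\Lambda_F$ be the conormal varieties of $\PP^\sigma$ and $X_F$.
We use the formula
\begin{equation}\label{eq:ksz}
 \lim[X_F]=\sum_{\tau\in T(F)}\Vol_F(\tau)\,[\PP^\tau]
\end{equation}
of \cite{ksz}; see also \cite[Chapter 8, \S3]{gkz}.

We also need the value of $\mu(F,G)$ for $G\subsetneq F$.
Let $M_F\subset\ZZ^{n+1}$ be the group generated by the $a_i$ with $i\in F$, and let $\bar a_i$ be the image of $a_i$ in the lattice $M_F/(M_F\cap\RR M_G)$.
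Let $K$ be the cone spanned by the $\bar a_i$ with $i\in F\setminus G$, and let $K_+$ be the sum of $K$ and the convex hull of these vectors.
By \cite[Chapter 5, Theorem 3.16]{gkz},
\begin{equation}\label{eq:mult}
 \mu(F,G)=[M_F\cap\RR M_G:M_G]\cdot\Vol(K\setminus K_+),
\end{equation}
where the volume is normalized by the quotient lattice.

Put $\lambda^G:=-\sum_{i\notin G}\e_i$.
We call a generic $\lambda$ \textit{adapted to $G$} if $\langle\gamma,\lambda\rangle\langle\gamma,\lambda^G\rangle\ge0$ for the relation $\gamma$ of every circuit.
This holds for the positive multiples of the small generic perturbations of $\lambda^G$.
It implies that $T_\lambda$ refines $T_{\lambda^G}$.

\begin{lemma}\label{lem:adapted}
Let $\lambda$ be adapted to $G$, let $\sigma\in T(G)$, and let $F\supsetneq G$.
Then
\begin{equation}\label{eq:star}
 \sum_{\sigma\subset\tau\in T(F)}\Vol_F(\tau)=\mu(F,G)\,\Vol_G(\sigma),
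\end{equation}
and $\Lambda_\sigma$ is not a component of $\lim[\Lambda_F]$.
\end{lemma}

Note that \eqref{eq:star} is trivially true for all other faces $F$.

\begin{proof}
Write a simplex in \eqref{eq:star} as $\tau=\sigma\cup\rho$ with $\rho\subset F\setminus G$.
Since it lies in a cell of $T_{\lambda^G}$, there is a linear function $\ell$ with $\lambda_i^G+\ell(a_i)\ge0$ for $i\in F$, and with equality on $\tau$.
Then $\ell$ vanishes on $M_G$, and $\ell(\bar a_i)\ge1$ for $i\in F\setminus G$, with equality on $\rho$.
So the $\bar a_i$, $i\in\rho$, lie on a bounded facet of $K_+$.

The simplices $\tau$ cover a neighborhood in $F$ of a relative interior point of $\sigma$, so the cones spanned by these sets triangulate $K$.
Hence the simplices $\conv(0,\bar a_i\mid i\in\rho)$ triangulate the closure of $K\setminus K_+$.
The number $\Vol_F(\tau)$ is the volume of the corresponding simplex multiplied by $[M_F\cap\RR M_G:M_G]\Vol_G(\sigma)$.
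Now \eqref{eq:mult} gives \eqref{eq:star}.

Suppose that $\Lambda_\sigma$ is a component of the limit.
Take a point of $\Lambda_\sigma$ with $x_i\ne0$ for $i\in\sigma$ and $y_i\neq0$ for $i\notin\sigma$.
By curve selection, it is the limit of Puiseux series $(x(t),y(t))$ lying in the translate of the conormal bundle of the open orbit of $X_F$.
These satisfy
\begin{equation}\label{eq:moment}
 \sum_{i\in F}x_i\,y_i\,a_i=0 .
\end{equation}
For $i\in F$, the order of $x_i(t)$ has the form $v_i=\lambda_i+\ell'(a_i)$ with $\ell'$ linear.
It is zero on $\sigma$ and positive elsewhere, while $y_i(t)$ has order zero for $i\notin\sigma$.

Let $\theta>0$ be the minimum of $v_i$ on $F\setminus G$, and let $\rho\subset F\setminus G$ be the set where it is attained.
Reduce \eqref{eq:moment} modulo $\CC M_G$ and take the coefficient of $t^\theta$.
This shows that $\sigma\cup\rho$ is affinely dependent.
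Let $\gamma$ be the relation of a circuit in $\sigma\cup\rho$.
Then
$$
 \langle\gamma,\lambda\rangle=\sum_i\gamma_iv_i=\theta\sum_{i\in\rho}\gamma_i=-\theta\,\langle\gamma,\lambda^G\rangle .
$$
The left side is nonzero, so $\lambda$ is not adapted to $G$.
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:limit}
For every generic integral $\lambda$ and every face $F$, we have $\lim[\Lambda_F]=\sum_\sigma m_F(\sigma)[\Lambda_\sigma]$, where
\begin{equation}\label{eq:m}
 m_F(\sigma)=\sum_{F'}\epsilon(F,F')\sum_{\sigma\subset\tau\in T(F')}\Vol_{F'}(\tau).
\end{equation}
In particular $m_F(\sigma)\ge0$.
The vertex of $\W(R_j(X_F))$ that minimizes $\langle\cdot,\lambda\rangle$ is
\begin{equation}\label{eq:signed}
 \xi_{T,j}(F):=\sum_{F'}\epsilon(F,F')\binom{\dim F'}{j}\eta_{T,F'} .
\end{equation}
\end{proposition}

\begin{proof}
In a basis of $\CC M_F$, condition \eqref{eq:moment} consists of $\dim F+1$ equations on $X_F\times\PP(E)$.
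Over the orbit of a face $G\subset F$, their zero set is the conormal bundle of that orbit, which has the expected dimension $N-1$.
So they cut out a cycle
$$
 Z_F=\sum_{G\subset F}\mu'(F,G)\,[\Lambda_G].
$$
We have $\mu'(F,F)=1$, because over the open orbit the equations are linear and independent in $y$.

The equations are invariant under the diagonal torus.
On $\PP^\tau\times\PP(E)$, for $\tau\in T(F)$, they generate the ideal $(x_iy_i\mid i\in\tau)$.
This ideal defines the reduced union of the $\Lambda_\sigma$ with $\emptyset\ne\sigma\subset\tau$, again of the expected dimension.
Intersections with Cartier divisors commute \cite[Theorem 2.4]{fulton}, so we may impose $t=0$ either before or after these equations.
With \eqref{eq:ksz}, this gives
\begin{equation}\label{eq:limZ}
 \sum_{G\subset F}\mu'(F,G)\lim[\Lambda_G]
 =\sum_{\tau\in T(F)}\Vol_F(\tau)\sum_{\emptyset\neq\sigma\subset\tau}[\Lambda_\sigma].
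\end{equation}

The matrix $\mu'$ does not depend on $\lambda$.
To identify it, take $\lambda$ adapted to $G$ and $\sigma\in T(G)$.
Then $\Lambda_\sigma$ does not occur in $\lim[\Lambda_{F'}]$ for $F'\ne G$.
For $F'\supsetneq G$ this is Lemma \ref{lem:adapted}.
For $F'\not\supset G$, some $x_i$ with $i\in\sigma$ vanishes on $X_{F'}$.
By \eqref{eq:limZ} for $F=G$, the coefficient of $\Lambda_\sigma$ in $\lim[\Lambda_G]$ is $\Vol_G(\sigma)$.
Comparing \eqref{eq:limZ} with \eqref{eq:star} now shows that $\mu'=\mu$.
Inverting \eqref{eq:limZ} gives \eqref{eq:m} for every generic integral $\lambda$.
The coefficients are nonnegative because a limit of effective cycles is effective.

The divisor of $R_j$ is obtained from the conormal variety by pull-back along a Grassmann bundle over $\{\sum x_iy_i=0\}$, followed by proper push-forward to $\GG_j$.
Both operations commute with limits.
The image of $I_j(\PP^\sigma)$ is the locus where the submatrix with columns in $\sigma$ does not have maximal rank.
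It is a divisor only if $|\sigma|=j+1$, and then $R_j(\PP^\sigma)=[\sigma]$.
Hence, up to a nonzero constant,
$$
 \mathrm{in}_\lambda R_j(X_F)=\prod_{|\sigma|=j+1}[\sigma]^{m_F(\sigma)} .
$$
Each vertex of a simplex $\tau$ lies in $\binom{\dim\tau}{j}$ of its $j$-dimensional faces.
So the weight of this monomial is \eqref{eq:signed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:faces}}
Let $D$ be the diagonal matrix with entries $\dim F$, and put $C_j:=\epsilon\binom{D}{j}\mu$.
Then $c_j(G)=C_j(Q,G)$.

(1) Fix faces $G\subset F$.
Take $\lambda$ adapted to $G$ and $\sigma\in T(G)$.
By \eqref{eq:m} and \eqref{eq:star},
\begin{align*}
 \Pi(\zeta)&:=\frac1{\Vol_G(\sigma)}\sum_{\sigma'\supset\sigma}m_F(\sigma')\,\zeta^{|\sigma'\setminus\sigma|}\\
 &=\sum_{G\subset F'\subset F}\epsilon(F,F')\,\mu(F',G)\,(1+\zeta)^{\dim F'-\dim G}.
\end{align*}
The first expression shows that $\Pi$ has nonnegative coefficients.
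The second shows that its leading term is $\mu(F,G)\zeta^{\dim F-\dim G}$, and that
$$
 \sum_jC_j(F,G)\,\zeta^j=(1+\zeta)^{\dim G}\,\Pi(\zeta).
$$
Hence all entries of every $C_j$ are nonnegative.
Taking $F=Q$ and keeping only the leading term of $\Pi$, we get $c_j(G)\ge\binom{\dim G}{n-j}\mu(Q,G)$.

If $X$ is smooth, then $Q$ is simple and $\mu(F,G)=1$ for all $G\subset F$.
In this case $\epsilon(Q,F)=(-1)^{n-\dim F}$, and $\Pi=\zeta^{n-\dim G}$ for $F=Q$.
So $c_j(G)=\binom{\dim G}{n-j}$.

Now let $T$ be any regular triangulation.
Inverting \eqref{eq:signed} for $j=0$ gives $\eta_{T,F}=\sum_G\mu(F,G)\,\xi_{T,0}(G)$.
Substituting this in \eqref{eq:signed}, we obtain
$$
 \xi_{T,j}(Q)=\sum_Gc_j(G)\,\xi_{T,0}(G).
$$
So $\W_j$ and $\sum_Gc_j(G)\cN_G$ have the same support function.

(2) From $j\binom Dj=(D-j+1)\binom D{j-1}$ we get $jC_j=(C_1-j+1)C_{j-1}$.
Since $C_1(Q,Q)=n$, the row of $Q$ reads
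$$
 j\,c_j(G)-(n-j+1)\,c_{j-1}(G)=\sum_{F\ne Q}C_1(Q,F)\,C_{j-1}(F,G)\ge0 .
$$
The assertion follows from (1).

(3) By \eqref{eq:signed}, the secondary fan refines the normal fan of $\W_j$.
They are equal if and only if $\xi_{T_+,j}(Q)\ne\xi_{T_-,j}(Q)$ whenever the cones of $T_+$ and $T_-$ share a wall.

Suppose that the condition on the $c_j(G)$ holds.
A wall corresponds to a modification along a circuit $Z$ \cite[Chapter 7, Theorem 2.10]{gkz}: the triangulations $T_\pm$ induce the two different triangulations of $\conv(Z)$, and they agree on every face of $Q$ that does not contain $Z$.
Let $G$ be the smallest face containing $Z$.
Then \eqref{eq:signed} gives
$$
 \xi_{T_+,0}(G)-\xi_{T_-,0}(G)=\eta_{T_+,G}-\eta_{T_-,G}\ne0 .
$$
So $T_\pm$ give different vertices of $\cN_G$.
Since $c_j(G)>0$, they give different vertices of $\W_j$ by (1).

Conversely, let $G$ be the smallest face containing a circuit $Z$ with relation $\gamma$.
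Choose $\lambda'$ close to $\lambda^G$, zero on $G$ and otherwise general.
Choose $\lambda''$ zero on $Z$, and positive and general elsewhere.
For small $\kappa>0$, the vectors
$$
 \lambda_\pm:=\lambda'+\kappa\lambda''\pm\kappa^2\gamma
$$
are adapted to $G$, and they give the same sign to every circuit other than $Z$.
Their triangulations $T_\pm$ refine $T_{\lambda'}$.
They are different, because $Z$ is a cell of $T_{\lambda'+\kappa\lambda''}$ and they triangulate it in opposite ways.
They agree on every cell of $T_{\lambda'}$ that does not contain $Z$.

A cell of $T_{\lambda'}$ that contains $Z$ contains the whole cell $A\cap G$, by the minimality of $G$.
Since $\lambda'$ is general off $G$, all circuits of such a cell lie in $G$.
So the cell is an iterated pyramid $(A\cap G)\cup\rho$, and $T_\pm$ triangulates it by the simplices $\sigma\cup\rho$ with $\sigma\in T_\pm(G)$.
If the cell has full dimension in a face $F$, the ratio $\Vol_F(\sigma\cup\rho)/\Vol_G(\sigma)$ depends only on $\rho$.
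By \eqref{eq:star}, these ratios add up to $\mu(F,G)$.
Therefore, for every face $F$,
$$
 \eta_{T_+,F}-\eta_{T_-,F}=\mu(F,G)\,(\eta_{T_+,G}-\eta_{T_-,G}).
$$
By \eqref{eq:signed},
$$
 \xi_{T_+,j}(Q)-\xi_{T_-,j}(Q)=c_j(G)\,(\eta_{T_+,G}-\eta_{T_-,G}).
$$
If $c_j(G)=0$, two different regular triangulations give the same vertex of $\W_j$, so the two fans differ.
The statement for smooth $X$ follows from $c_j(G)=\binom{\dim G}{n-j}$.
\qed

\subsection{Proof of Corollary \ref{cor:normal}}
We have $c_n(G)=\mu(Q,G)$.
By Theorem \ref{thm:faces}(1), $c_{n-1}(G)\ge c_n(G)$ for every face $G$ of positive dimension.
If $G$ is a vertex, then $\cN_G$ is a point.
Hence $\W_n$ is a Minkowski summand of $\W_{n-1}$.
By Theorem \ref{thm:faces}(2), $\W_{n-1}$ is a Minkowski summand of $n\W_n$.
So each of the two normal fans refines the other.
The last assertion follows because the faces of the secondary polytope correspond to the regular subdivisions \cite[Chapter 7, Theorem 2.4]{gkz}.
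\qed

\end{document}
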